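# A Hardness Criterion for Manipulating Pure Scoring Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

For pure scoring rules, dichotomy theorems are known for control by adding or deleting voters, for bribery, and for the possible winner problem. Unweighted coalitional manipulation has resisted classification. We determine exactly when it is NP-complete for polynomial-time uniform pure scoring rules with natural-number coefficients, the class introduced by Betzler and Dorn. If the rule uses $m^{\Omega(1)}$ different coefficients for $m$ candidates, then manipulation is NP-complete, even with at most ten manipulators. Nothing is assumed about the sizes, spacing, or multiplicities of the coefficients. For every other rule in the class, manipulation is not NP-hard, assuming a weak exponential-time hypothesis. Under that hypothesis we also obtain infinitely many intermediate complexities, as Hemaspaandra and Schnoor conjectured, and show that the criterion fails if negative coefficients are allowed.

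## 1 Introduction

In the *manipulation problem*, a coalition knows how everybody else has voted and asks whether its own ballots can make a chosen candidate win. We study this problem for unweighted voters under scoring rules. Such a rule has coefficients $\alpha_1\ge\dots\ge\alpha_m$, and position $i$ on a ballot is worth $\alpha_i$ points. The rule is *pure* if each vector arises from the previous one by inserting an entry (Betzler and Dorn 2010).

Many problems have been classified for scoring rules. These include weighted manipulation (Hemaspaandra and Hemaspaandra 2007), possible winners (Betzler and Dorn 2010; Baumeister and Rothe 2012), control by adding voters (Hemaspaandra, Hemaspaandra, and Schnoor 2014), and bribery and control by deleting voters (Hemaspaandra and Schnoor 2016).

Much less is known about unweighted manipulation. One manipulator has an easy task (Bartholdi, Tovey, and Trick 1989). Xia, Conitzer, and Procaccia (2010) designed a scoring rule for which the coalitional problem is NP-complete. Hardness for Borda was proved by Betzler, Niedermeier, and Woeginger (2011) and by Davies, Katsirelos, Narodytska, and Walsh (2011), using a scheduling result of Yu, Hoogeveen, and Lenstra (2004). Hemaspaandra and Schnoor (2016) gave a polynomial-time algorithm for boundedly many different coefficients. They named the classification of manipulation as their main open question and conjectured that intermediate complexities occur.

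We characterize the NP-complete cases. Our results are as follows; the negative statements use hypothesis (E) of Section 2.

1. For a pure scoring rule over the natural numbers, manipulation is NP-complete if and only if the number of different coefficients grows at least as a fixed positive power of $m$.
2. The remaining rules have infinitely many different complexities.
3. The criterion is false for pure scoring rules over the integers.

Hemaspaandra, Hemaspaandra, and Schnoor (2014) showed that integers describe more pure rules than natural numbers do. The third result shows that this difference matters for complexity.

The difficulty is that a reduction cannot choose the coefficients. It must dispose of every coefficient that it does not need, without giving the manipulators extra freedom. The coefficients may repeat irregularly and may lie at exponentially different scales. We show that a vector with many different coefficients is hard to manipulate unless its coefficients crowd toward some value from below. Two such values again give hardness. For a pure rule over the natural numbers, crowding at two sufficiently different lengths must occur at two different values.

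We do not determine which of the rules that are not NP-hard are in P. For rules with negative or fractional coefficients, we give broad sufficient conditions for hardness but no complete classification.

Section 2 contains definitions. Section 3 states the main theorem and derives it from four hardness results. The technical proofs are in the appendix.

## 2 Preliminaries

For $\mathcal T\subseteq\mathbb Q$, a *$\mathcal T$-generator* $f$ computes, in time polynomial in $m$, a scoring vector $f(m)=(\alpha_1,\dots,\alpha_m)$ over $\mathcal T$. It is *pure* if $f(m)$ is always obtained from $f(m+1)$ by deleting one entry. Let $d_f(m)$ be the number of different coefficients in $f(m)$. For pure $f$ this function is nondecreasing.

**Definition 2.1.** An instance of *$f$-Manipulation* consists of a list of linear orders on $m$ candidates, a candidate $p$, and a number $k$ in unary. The question is whether $k$ further linear orders can be added so that no candidate has more points than $p$ under $f(m)$.

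This problem is in NP. NP-hardness refers to polynomial-time many-one reductions. To rule out NP-hardness we use a weak, almost-everywhere form of the exponential-time hypothesis.

> **(E)** There is $\gamma>0$ such that every deterministic algorithm for SAT has worst-case running time at least $2^{n^\gamma}$ on inputs of length at most $n$, for all sufficiently large $n$.

We reduce from three NP-complete problems (Garey and Johnson 1979; Tovey 1984):

- 3-Partition with unary numbers;
- 3-dimensional matching (3DM) with every element in one, two, or three triples;
- SAT with two or three literals per clause and exactly three occurrences of each variable.

## 3 A Hardness Criterion for Pure Scoring Rules

**Theorem 3.1.** *Let $f$ be a pure $\mathbb N$-generator.*

1. *If $d_f(m)\ge m^{\varepsilon}$ for some $\varepsilon>0$ and all large $m$, then $f$-Manipulation is NP-complete, even for $k\le10$.*
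2. *Otherwise $f$-Manipulation is not NP-hard, assuming (E).*

**Theorem 3.2.** *Assuming (E), there are infinitely many pure $\mathbb N$-generators whose manipulation problems are neither in P nor NP-hard, and no two of which are polynomial-time equivalent.*

Section 3.1 gives the algorithms, Section 3.2 gives the hardness results, and Section 3.3 combines them.

### 3.1 Algorithmic Results

The manipulators can always rank $p$ first. They must then distribute $k$ copies of each remaining coefficient so that every rival receives $k$ of them. Every such distribution can be realized by votes, because a $k$-regular bipartite multigraph is a union of $k$ perfect matchings.

The following bound comes from the dynamic program of Hemaspaandra and Schnoor (2016).

**Proposition 3.3.** *Instances of length $N$ with $m$ candidates can be decided in time $N^{O(d_f(m))}$.*

*Proof.* Process the rivals in turn, recording how many copies of each different coefficient remain. There are $N^{O(d_f(m))}$ states and transitions. ∎

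Many different coefficients do not always give hardness. The next theorem is proved in Appendix F.

**Theorem 3.4.** *For the pure $\mathbb Z$-generator with $\alpha_i=-2^{i^2}$, manipulation can be decided in time $N^{O(\log N)}$, although $d_f(m)=m$.*

### 3.2 Hardness Results

#### 3.2.1 Constructing Elections

Fix a rational scoring vector $\alpha$ and $k\in\{2,10\}$. The *items* are $k$ copies of each of $\alpha_3,\dots,\alpha_m$. The *values* are the different numbers among the items.

A *packing instance* specifies $m-2$ bins with rational capacities. It asks whether each bin can be given exactly $k$ items without exceeding its capacity. Its *slack* is the sum of the capacities minus the sum of the items. In a solution, the unused room in all bins adds up to the slack.

**Lemma 3.5.** *A packing instance can be turned in polynomial time into an equivalent manipulation instance for $\alpha$ with $k$ manipulators.*

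*Proof.* We follow the score construction of Hemaspaandra, Hemaspaandra, and Schnoor (2014). Shift so that $\alpha_m=0$. A negative capacity makes the instance trivially negative. Otherwise, round each capacity down to a sum of $k$ coefficients. The candidates are $p$, a dummy, and one rival per bin.

The $m$ cyclic shifts of a vote give everyone the same score. Suppose one of them has $c$ last and the dummy in position $i$, and exchange these two candidates in it. Then $c$ gains $\alpha_i$ and the dummy loses $\alpha_i$.

For each rival $c$ with capacity $\kappa_c$, use this to give $k\alpha_1$ to $c$ and $\kappa_c$ to every other nondummy candidate. The manipulators may now rank $p$ first and the dummy second. They succeed exactly if each rival $c$ gets at most $\kappa_c$ further points. ∎

From now on, $q$ is a sufficiently large integer with $q\ge\log_2(10m)$. We say that $\alpha$ *encodes size $q$* if our reductions turn every Boolean formula of length at most $q$ into an equivalent packing instance for $\alpha$. The reductions are uniform and run in time polynomial in $q$ and the length of $\alpha$. In each theorem below, $C$ is a sufficiently large absolute constant.

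#### 3.2.2 "Dense" Coefficients

A *window* is a set of consecutive values. It is *$P$-dense* if it has at least two values and no gap between consecutive values exceeds $1/P$ of its diameter.

**Theorem 3.6.** *A vector with a $q^C$-dense window encodes size $q$.*

#### 3.2.3 "Sparse" Coefficients

A *shell above* $z$ is a nonempty set of the form $\{\text{values }a: 2^j\le a-z<2^{j+1}\}$, where $j\in\mathbb Z$. Shells *below* $z$ are defined with $z-a$ in place of $a-z$. The two directions behave differently.

**Theorem 3.7.** *Suppose a window has $n$ values and meets $\ell$ shells above its minimum, where $\ell\ge(qn/\ell)^C$. Then the vector encodes size $q$.*

**Theorem 3.8.** *Suppose each of two values $y\ne z$ has at least $q^C$ shells below it within distance $|y-z|$. Then the vector encodes size $q$.*

**Theorem 3.9.** *A vector with at least $q^C$ values either encodes size $q$ or has a value with at least $q$ shells below it.*

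None of these theorems requires purity or integrality. For example, we obtain the following.

**Corollary 3.10.** *Let $f$ be a $\mathbb Q$-generator with $d_f(m)=m^{\Omega(1)}$. Then $f$-Manipulation is NP-complete if the vectors are convex, or if the ratio of their range to their smallest positive gap is $2^{m^{o(1)}}$.*

*Proof.* In a convex vector the differences $\alpha_i-\alpha_{i+1}$ are nonincreasing, so every value has $O(\log m)$ shells below it. In the second case every value has $m^{o(1)}$ shells. Apply Theorem 3.9 with $m$ a suitable power of $q$. ∎

This covers Dowdall voting, the geometric rule $\alpha_i=2^{-i}$, and the rule $\alpha_i=2^{-i^2}$.

### 3.3 Proof of the Main Theorems

*Proof of Theorem 3.1.* For part 1, let the formula have length at most $q$, and let $N=q^C$ be the bound in Theorem 3.8.

Apply Theorem 3.9 with parameter $N$ to $f(m_1)$, where $m_1$ is a sufficiently large polynomial in $q$. Either we are done, or we find a value $y$ with $N$ shells below it. Uniformity gives $y<2^b$ for some $b$ polynomial in $q$.

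Apply Theorem 3.9 again, with parameter $N+b+3$, to $f(m_2)$ for a larger polynomial $m_2$. Either we are done, or we find a value $z$ with $N+b+3$ shells below it. Distances below $z$ are positive integers no larger than $z$. Hence $z>2y$.

By purity, all values of $f(m_1)$ are values of $f(m_2)$. Distances below $y$ are at most $y<z-y$. Distances below $z$ are at most $z<2(z-y)$, so all but two of its shells lie within distance $z-y$. Theorem 3.8 applies to $f(m_2)$, and Lemma 3.5 finishes the reduction.

For part 2, suppose SAT reduces to $f$-Manipulation with output length at most $n^a$. Proposition 3.3 then decides SAT in time $n^{O(d_f(n^a))}$. By (E), $d_f(n^a)\ge n^{\gamma/2}$ for all large $n$. Since $d_f$ is nondecreasing, it satisfies the condition of part 1. ∎

*Proof of Theorem 3.2.* For rational $\beta\in(0,1)$, let $f_\beta(m)=(d-1,\dots,1,0,\dots,0)$. Here $d=2^{\Theta((\log m)^\beta)}$ is efficiently computable and increases in steps of at most one. This generator is pure, and its manipulation problem is not NP-hard by Theorem 3.1.

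By Theorem 3.9, formulas of length $q$ translate into $f_\beta$-instances in time $2^{O((\log q)^{1/\beta})}$. So (E) implies that the problem is not in P.

Let $\beta<\beta'$. If $f_{\beta'}$-Manipulation reduced to $f_\beta$-Manipulation, then this translation and Proposition 3.3 would decide SAT in time
$$\exp\bigl(2^{O((\log q)^{\beta/\beta'})}\bigr)=2^{q^{o(1)}},$$
contradicting (E). ∎

## Appendix

Appendix A develops common tools. Appendices B–E prove Theorems 3.6–3.9, and Appendix F proves Theorem 3.4.

A quantity is *polynomial* if it is bounded by a fixed power of $q$. By replacing $q$ with a power of itself, we may assume that the formula has been translated into instances of size at most $q$ of the three problems of Section 2. We write $x\ll y$ for $m^{10}x\le y$, and $\#I$ for the number of items in an interval $I$. Appendices A, B, D, and E use $k=2$.

## A Removing Unwanted Items

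### A.1 Moves

A multiset is *even* if all its multiplicities are even. A *move* removes some pairs from the current multiset and creates one bin for each pair, with capacity equal to its sum. This does not change the slack.

A move is *$\sigma$-valid* if, whenever its bins are filled from the current multiset with total unused room at most $\sigma$, the remaining items dominate the intended remainder in sorted order. In a solution of an instance with slack at most $\sigma$, we may then put the intended pairs into these bins, since the other bins only receive smaller items. Thus it suffices to reach a multiset by $\sigma$-valid moves and encode the formula there with slack at most $\sigma$.

Removing the two smallest or the two largest items is always valid. We call this *trimming*. It works in the same way with $k$ items at a time.

A multiset is *split* into a lower and an upper part if the gap between them exceeds $2\sigma$ and is at least twice the diameter of each. The three kinds of pair sums then lie in ranges more than $\sigma$ apart. So a bin's capacity determines how many items it takes from each part. In particular, a move that is valid on one part is valid on the whole.

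Let $S$ be even, and let $t$ not be the sum of two items. Define
$$h(x)=|\{a\in S:a\le x\}|-|\{a\in S:t-a\le x\}|.$$
A *level interval* is a bounded component of a set $\{h\ge j\}$, where $j\in\mathbb Z$; different levels are counted separately. It has the form $[a,t-b)$ for items $a,b$.

Apart from endpoints, $h$ is symmetric about $t/2$, and it takes only even values. The level intervals of length at most $\lambda$ can therefore be grouped into couples $[a,t-b)$, $[b,t-a)$. The *mirror move* removes one pair $\{a,b\}$ for each couple. It subtracts the indicator functions of these intervals from $h$ and leaves an even multiset.

**Lemma A.1.** *Let $\lambda>2\sigma$. Suppose that $I\subset I'$ for all level intervals with $|I|\le\lambda<|I'|\le|I|+2\sigma$. Then the mirror move is $\sigma$-valid.*

*Proof.* Let $\mathcal R$ be the family of removed intervals. Fill the bins in any way with unused room at most $\sigma$. Let $S'$ be the remainder, with function $h'$. All capacities are below $t$, so
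$$h'\le h,\qquad \int(h-h')\le\sum_{I\in\mathcal R}|I|+2\sigma .$$
Let $\mathcal E$ be the family of level intervals of $h$ on which $h'$ never reaches the corresponding level. Their total length is at most $\int(h-h')$.

The items of a multiset are exactly the finite left endpoints of the components of all its sets $\{h\ge j\}$. Every such component of $h$ outside $\mathcal E$ contains a left endpoint for $h'$ at the same level. Hence $|S'|\ge|S|-|\mathcal E|$, which gives $|\mathcal E|\ge|\mathcal R|$.

The family $\mathcal R$ consists of the shortest level intervals, and all others are longer than $2\sigma$. The integral bound therefore forces $|\mathcal E|=|\mathcal R|$. If the families differed, any $I\in\mathcal R\setminus\mathcal E$ and $I'\in\mathcal E\setminus\mathcal R$ would satisfy $|I'|\le|I|+2\sigma$. Then $I$ would lie inside $I'$ at a higher level, and so would belong to $\mathcal E$.

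Thus $\mathcal E=\mathcal R$. By the count, each surviving component with a finite left endpoint contains exactly one left endpoint for $h'$ at its level. This matches every intended remaining item with an item of $S'$ that is at least as large. ∎

**Lemma A.2.** *Let $S$ be even with at most $n$ values, let $u$ be the sum of two items, and let $\varepsilon>0$. There is a nonempty $\varepsilon/(100n)$-valid move that keeps $S$ even and whose pairs have sums within $\varepsilon$ of $u$.*

*Proof.* Take $t$ just above $u$. Some level interval then has length $t-u$. The level intervals form a laminar family with at most $2n$ endpoints, so they have at most $4n$ different lengths. With $\sigma=\varepsilon/(100n)$, choose $\lambda\in[\varepsilon/2,\varepsilon]$ so that no length lies in $[\lambda-2\sigma,\lambda]$. Apply Lemma A.1. ∎

Call $[x,x+t]$ *tilted with surplus $B>0$* if
$$\#[x,x+u]\ge\#[x+t-u,x+t]+B\qquad\text{for all }u\in[t/10,t/2].$$

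**Lemma A.3.** *Let $[0,t]$ be tilted with surplus $B$ in an even multiset. There are $(t/10)$-valid moves that leave no negative items, at least $B$ items in $[0,0.1t]$, and none in $(0.1t,0.9t)$. Items above $t$ are unaffected.*

*Proof.* Trim the negative items. Increase $t$ very slightly so that it is not a pair sum; this preserves the tilt. Use the mirror move with $\lambda=0.8t$. Level intervals longer than $t/2$ contain $t/2$ and are nested, so Lemma A.1 applies.

The tilt says that $h\ge h(0^-)+B$ between $0.1t$ and $0.9t$. So at least $B$ level intervals contain this range, and they survive. An item $a\in(0.1t,t/2]$ starts a level interval that ends by $t-a$, by symmetry. An item in $(t/2,0.9t)$ starts one that ends by $t$, since $h(t)=h(0^-)$. Both kinds are removed. ∎

We call the items left in $[0,0.1t]$ the *detached cluster*. A bin whose capacity is the sum of two of them cannot hold a higher item. So the detached cluster can be trimmed from both ends.

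An interval is *$P$-uniform* if its $P$ equal half-open subintervals have positive item counts that agree within a factor $1+1/P$.

**Lemma A.4.** *For every polynomial $P$ there is a polynomial $\Lambda$ with the following property. Divide the line into unit cells, and take a cell with $b>0$ items. The $\Lambda$ cells starting there contain one of the following:*

- *a $P$-uniform interval;*
- *a tilted interval of length at least $20$ with surplus $B\ge b/2$, followed by a cell with at most $4B$ items.*

*Proof.* Let $L$ be a large power of $qP$. Whenever one of the next $L+1$ cells has more than twice as many items as the current cell, go to it. This happens at most $q$ times. We reach a cell, say $[0,1)$, with $b'\ge b$ items, whose next $L+1$ cells have at most $2b'$ items each. Suppose no interval in $[0,L]$ with integer endpoints and length at least 20 is tilted with surplus $b'/2$.

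First, $\#[0,t]>2\#[0,t/10]-b'/2$ for $t=20,200,\dots$. So the first $\ell$ cells contain at least $b'\ell^{1/4}$ items when $\ell$ is large.

Second, consider an interval of even integer length $t\ge20$. For some integer $u\in[t/10,t/2]$, its first $u$ cells have at most $5b'$ more items than its last $u$ cells. Delete those cells and repeat. This shows that its left half has at most $E=O(b'\log L)$ more items than its right half.

Take $\ell$ to be a large power of $qP$, and consider $O(P^2\log\ell)$ consecutive blocks of $\ell$ cells, with counts $c_1,c_2,\dots$. The numbers $c_i+iE$ are nondecreasing and lie between $b'\ell^{1/4}$ and $3b'\ell$. Moreover, $iE\le c_1/(10P)$. Along some $P$ consecutive blocks they grow by a factor at most $1+1/(2P)$. These blocks form a $P$-uniform interval. ∎

### A.2 A Satisfiability Gadget

Take a formula with three occurrences per variable and, by duplication, an even number $n$ of variables. The gadget has one item at each point of four sets $V,A,B,C$. These sets are divided into consecutive blocks.

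- Each variable has blocks $a_0<a_1<a_2<a_3$ in $A$ and $b_0<b_1<b_2<b_3$ in $B$. The variables appear in the same order in both sets.
- A clause with $j$ literals has a block $c_1<\dots<c_j$ in $C$.
- For each variable and each $i\in\{0,3\}$, there is a block $v<v'$ in $V$. It has two *switch bins*, with capacities $v'+a_i$ and $v'+b_i$.
- The $i$th occurrence of a variable has two bins, with capacities $a_i+c$ and $b_i+c'$. Using the block of its clause, $(c,c')=(c_{j-1},c_j)$ if the occurrence is positive, and $(c,c')=(c_j,c_{j-1})$ otherwise.

The first summand of a capacity is its *lead* and the second is its *tail*.

Items have colors. Either the four sets have different colors, or $V<A$ share one color and $B<C$ share another. We add $n$, $n$, and $3n$ spare items in the colors of $A$, $B$, and $C$, respectively, above all other items of their color.

**Lemma A.5.** *Suppose that the following hold for every bin.*

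1. *It must take one item in the color of its lead and one in the color of its tail.*
2. *It must contain an item of the lead's color that is at most the lead.*
3. *If that item is smaller than the lead, every item of the tail's color fits with it.*

*Then the gadget can be packed if and only if the formula is satisfiable.*

*Proof.* Consider a packing. By induction from below, each block of $V$ is used up by its two switch bins. One of them takes $v'$. We call this bin *bound*: its other item is at most its tail.

Now use induction on the variables. If both bound switches of a variable had tails in $A$, then they and the three occurrence bins would need five items from a block of four. The same holds for $B$. So each side has one bound switch, and both blocks are used up.

On the side whose bound switch has index 0, that switch takes the first item of the block. All three occurrence bins on that side then take their leads and are bound. Set the variable to true if this side is $B$.

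A clause with $j$ literals now has $j$ bound bins, and its false literals give tails $c_{j-1}$. By induction these bins use up the clause's block. So some literal is true.

Conversely, a satisfying assignment specifies which bins are bound, and they can be filled as just described. Every other bin takes the predecessor of its lead and a spare item. ∎

## B Proof of Theorem 3.6

We use 3-Partition, as Yu, Hoogeveen, and Lenstra (2004) do for equally spaced numbers. The weights below are dual feasible functions, a standard tool in bin packing (see Fekete and Schepers 2001).

Let the input numbers be $\ell_1,\dots,\ell_{3r}\in(b/4,b/2)$, with sum $rb\le q$. We may assume that they and $b$ are multiples of 4. Put $P=q^4$. For $p\in[0.4,0.41]$, define the *weight*
$$u_p(a)=\mathbf 1[a>p]+\mathbf 1[a>1-p].$$
Since $2p>1-p$, we have
$$u_p(a)+u_p(a')\le u_p(c)\qquad\text{if }a,a'\ge0\text{ and }a+a'\le c\le1.\tag{1}$$

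**Lemma B.1.** *Let $X\subset[0.1,0.9]$ be an even multiset meeting every subinterval of length $2/P$. Suppose $H\ge q$ and $|\#[0,x]-\#(1-x,1]|\le H$ for $x\le1/2$. We can find a set of cuts $p$, a number $\Theta=O(q^2H)$, an even number of leftover items $a_1,a_2,\dots$, and bins for the other items with slack $O(q/P)$, such that:*

1. *$a_i+i/\Theta\le1$ and $u_p(a_i+i/\Theta)=u_p(a_i)$ for every cut $p$.*
2. *If the 3-Partition instance is positive, the other items can be packed.*
3. *Suppose the bins can be filled with numbers from $[0,1]$ whose total weight, for each cut, is at least that of the other items. Then the instance is positive.*

*Proof.* **The gadget.** Let $\omega=1/(200rb)$ and $z_{j,i}=0.4+(2bj+i)\omega$, for $0\le j<r$ and $0\le i\le b$. Reserve an item within $2/P$ below $z_{j,i}$ whenever $i>0$. Reserve one within $2/P$ below $1-z_{j,i}$ whenever $i<b$. Create $r(b-3)$ bins of capacity 1 and one bin of capacity $1+\ell_s\omega$ for each input number $\ell_s$. The slack is $O(q/P)$.

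Given a 3-partition, divide the $j$th range $[0,b]$ into three segments with the lengths in the $j$th triple. For a segment $[i,i']$, pair the items near $1-z_{j,i}$ and $z_{j,i'}$. At every other interior index, pair the two reserved items. This fills the gadget bins.

**The cuts.** Let $h(x)=\#[0,x]-\#(1-x,1]$, now counting only unreserved items. Then $|h|\le3H$. Put $\theta=150H/\omega$.

For each $j$ and each $i<b$, let $x_0=z_{j,i}+\omega/2$. Choose a cut $p$ at which $h(x)+\frac\theta2|x-x_0|$ is within $1/2$ of its infimum on $[0,1/2]$. Then $|p-x_0|\le\omega/10$. Since $h$ is integer-valued,
$$h(p)-h(x)\le\theta|x-p|\qquad\text{for all }x\in[0,1/2].\tag{2}$$

**The unreserved items.** An item $a\le1/2$ is *low* and has position $a$. Any other item is *high* and has position $1-a$. The cuts divide $[0,1/2]$ into cells. At a cut, low items belong to the left cell and high items to the right cell.

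Scan each cell from left to right, taking low items first at equal positions. Match each high item to the most recent unmatched low item, if there is one. Give each matched pair a bin with capacity equal to its sum. This sum is at most 1, and the pair has weight 2 for every cut.

The unmatched items are the leftovers. The *headroom* of a leftover is its distance to the nearest number of the form $p$, $1-p$, or $1$ that is not below it. By (2), a cell has at most $\theta x$ unmatched high items within $x$ of its left cut. Likewise it has at most $\theta x$ unmatched low items within $x$ of its right cut. The high leftovers of the first cell and the low leftovers of the last cell number $O(H)$ and have headroom at least $0.09$.

So at most $\Theta x$ leftovers have headroom at most $x$, where $\Theta=(2rb+1)\theta$. Numbering them by increasing headroom gives statement 1. Statement 2 has been shown above.

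**Statement 3.** For each cut, the reserved items have weight $2rb+1$. A bin of capacity at most 1 holds weight at most 2. Hence one of the $rb$ gadget bins holds weight at least 3; say that it *serves* the cut.

Its items $a\le a'$ then satisfy $1-a'<p<a$. So a bin of capacity $1+\ell_s\omega$ serves at most $\ell_s+1<b/2$ cuts, all with the same $j$. Each $j$ therefore needs at least three such bins, and so gets exactly three. Their input numbers sum to at least $b-3$, and hence to at least $b$. Since the total is $rb$, this is a 3-partition. ∎

It remains to pack the leftovers in bins that cannot absorb extra weight. Both constructions use the minimization argument of Riesz's rising sun lemma.

**Lemma B.2.** *An even multiset with a $P$-uniform interval encodes the instance, with slack $O(q/P)$ times the interval's length.*

*Proof.* Scale the interval to $[0,1)$, and let it contain $M\ge P$ items. A minimizer $x_0$ of $\#[0,x)-Mx/2$ is $O(1/P)$. Trim below $x_0$, shift $x_0$ to 0, and trim above $0.9$. For $i\le M/100$, the $i$th smallest item is now at most $2i/M$.

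Apply Lemma B.1 to the items in $[0.1,0.9]$, with $H=O(qM/P)$. Then $\Theta\le M/100$. Pair $a_i$ with the $i$th smallest item, and pair the other items below $0.1$ among themselves. Use their sums as capacities. By (1) and statement 1, none of these bins can hold more than its intended weight. Statements 2 and 3 give the equivalence. ∎

*Proof of Theorem 3.6.* Divide the dense window into $\Lambda$ cells and apply Lemma A.4. If there is a uniform interval, we are done. Otherwise, Lemma A.3 detaches a cluster $Z$ with at least $B$ items. The unaffected cell after the tilted interval has at most $4B$ items.

For a large polynomial $Q$, choose a subinterval of this cell of relative length $1/Q$ with $M=O(B/Q)$ items, and scale it to $[0,1]$. After trimming above it, the multiset is split. Trim the upper part to $X$, its items in $[0.1,0.9]$. For large $C$, Lemma B.1 applies to $X$ with $\Theta=O(q^2M)$.

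Divide $Z$ into unit cells at the new scale, and group the cells by their counts up to a factor 2. From the group with the most items, select $T$ cells at mutual distance at least $\Lambda$. Each has at least $2\mu$ items, for some $\mu$ with $T\mu=\Omega(B/(q\Lambda))$. Choose $Q$ so that $T\mu\ge4\Lambda\Theta$.

Apply Lemma A.4 within $Z$ at each selected cell. If a uniform interval appears, use Lemma B.2; its slack is small enough for the move that detached $Z$. Otherwise, work upward through the $T$ tilted intervals. Each yields a detached cluster of diameter at most $\Lambda$ with at least $\mu$ items, followed by a gap longer than 1. We use up each cluster as follows before detaching the next.

Trim the cluster below a point $y_0$ in its span that minimizes $\#(-\infty,y)-\mu y/(2\Lambda)$. For $j\le\mu/2$, its $j$th item is then within $2\Lambda j/\mu$ of $y_0$.

Deal the leftovers $a_1,a_2,\dots$ cyclically to the $T$ clusters, two at a time. In each cluster, pair them in order with its smallest items, use the sums as capacities, and trim the rest of the cluster. Partners in the first round equal $y_0$. If $a_i$ is dealt in round $j\ge2$, its partner exceeds $y_0$ by at most
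$$4\Lambda j/\mu\le2(j-1)T/\Theta\le i/\Theta .$$

In any packing, these bins take one item from each part. They cannot reach past the gap above their cluster, so by induction they use up exactly that cluster. The bin for $a_i$ thus takes an item of $X$ no larger than $a_i+i/\Theta$. Lemma B.1 gives the equivalence. The slack is below 1, so all moves were valid. ∎

## C Proof of Theorem 3.7

Here $k=10$. We first describe a gadget whose bins have different numbers of slots, and then embed it.

### C.1 The Gadget

Take a sequence of positive *levels*, each $\ll$ the previous one. First come four levels $x_1,\dots,x_4$ for each variable $x$, carrying $1,10,9,6$ items. Then come two levels $c^-,c^+$ for each clause $c$, carrying $1$ and $|c|-1$ items.

Write $[t;h,e]$ for a bin with $h+1$ slots and capacity $t+he$. For each variable $x$, create:

- the bins $[x_1;9,x_3]$ and $[x_1;6,x_4]$;
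- for each occurrence in a clause $c$, a bin $[x_2;1,c^\pm]$, with sign $+$ exactly if the occurrence is positive;
- for each occurrence in a clause $c$, a bin $[x_3;1,c^\pm]$, with sign $+$ exactly if the occurrence is negative.

A bin can be used in two ways. Normally, one slot accepts items up to $t$ and the others accept items up to $e$. If the bin is *released*, all its slots accept every item smaller than $t$. Once these choices are made, a packing exists exactly if, for every level, the slots accepting it are at least as numerous as the items at least that large.

For a variable, let $T,L\in\{0,1\}$ indicate release of its first two bins. Let $U$ and $W$ count its released bins of the other two kinds. If $U+W=3$ for all earlier variables, the conditions at its four levels are
$$T+L\le1,\qquad 9T+6L-U\ge6,\qquad 6L+U-W\ge3,\qquad U+W\ge3 .$$
The only solutions are $(T,L,U,W)=(1,0,3,0)$ and $(0,1,0,3)$. We read them as true and false.

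The condition at $c^+$ then holds with equality. The condition at $c^-$ says that some released bin has last entry $c^+$, which means that $c$ is satisfied. So the gadget can be packed exactly if the formula is satisfiable. Raising capacities by less than half the smallest level changes nothing.

### C.2 Choosing the Values

Trim to the window and shift its minimum to 0. Call a gap *wide* if its endpoints have ratio at least $1+1/m$. Positive values with no wide gap between them differ by a factor less than 3. We can therefore cut the positive values at wide gaps into at least $\ell/(2q^3)$ *blocks*, each meeting at least $q^3$ shells.

Divide the blocks evenly into $20q$ consecutive stretches. Some stretch has at most one ninth as many items as lie below it, since $(10/9)^{20q}>10m$. Trim everything above this stretch. Call the items below it *fillers*.

At least half of the blocks in the stretch contain, together with their neighbors, at most $R=O(q^4n/\ell)$ values. From these, make a list of $\Omega(\ell/q^5)$ blocks whose largest multiplicities agree within a factor 2. Require that listed blocks be separated from each other and from the fillers by at least two blocks. The *padding value* of a listed block is a value of largest multiplicity in it.

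Repeat the following nine times.

1. Remove the top $2R$ blocks from the list. Their padding values form the next *layer*.
2. Consider the distances from these padding values to the other values in their own and neighboring blocks. These $O(R^2)$ distances cut the remaining list into $O(R^2)$ pieces.
3. Keep the longest piece, omitting its first and last block.

For large $C$, a block $J$ remains at the end. Put $\tau=\min J/m^{10}$. The construction has three properties.

- Fillers are at most $\tau$.
- Each layer has at least as many items as $J$.
- The distance from a layer's padding value to any other value is either at most $\tau$, or is $\gg$ all values in $J$ and in lower layers.

Choose the gadget levels in $J$, all $\ll\max J$, so that each has a wide gap just below it. There are enough shells for this.

### C.3 The Bins

Create the following bins, each with ten slots.

1. Complete each gadget bin with padding items from different layers, and add them to its capacity.
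2. Put each other item of $J$ with one padding item from each layer.
3. Put each remaining item of the stretch with nine fillers.
4. Group the remaining fillers in tens.

Capacities in the last three cases are the intended sums. A gadget packing clearly extends to a packing of everything.

For the converse, divide the values above $J$ into clusters by cutting at gaps larger than $20\tau$. We claim that every bin holds its intended number, zero or one, of items from each cluster $Q$. Proceed from the top, and consider the room left in a bin by its items from higher clusters.

A type 3 bin that has already received its item has room $O(m\tau)<\min J$. In every other bin, the room is at most $9\tau$ more than intended, because a padding value is within $\tau$ of its entire cluster. If the next intended item is padding, then the gap above its cluster exceeds the rest of the room. If the next intended item is not padding and the bin is not a gadget bin, then the room exceeds that item by less than $20\tau$. A gadget bin with no padding still to come has room below $\max J$.

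In all cases a bin cannot take an unintended item of $Q$, and it cannot take two. Every item of $Q$ must be packed, so the claim follows.

Bins of types 3 and 4 now have room below $\min J$; here we use the wide gap below $J$. So the items of $J$ fill exactly the remaining slots of types 1 and 2.

The type 2 bin for an item $a$ takes an item no larger than $a+9\tau$. If $a$ is below a gadget level, this item is also below that level, because of its wide gap. The items in gadget slots therefore dominate the intended gadget items. Gadget capacities have increased by at most $9\tau$, so the formula is satisfiable. ∎

## D Proof of Theorem 3.8

By Theorem 3.6, we may assume that no window is $P_0$-dense, for a fixed polynomial $P_0\le m$. Scale so that $|y-z|=1$.

A *ladder* below a point $p$ is a sequence of values $p-s_1,p-s_2,\dots$ with $0<s_{i+1}\ll s_i$. The distances $s_i$ are its *rungs*. Both $y$ and $z$ have ladders with $\Omega(q^{C-1})$ rungs below 1. Name the points so that $z$ has the larger median rung.

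Let $Q$ be a sufficiently large multiple of $q^2$. For any prescribed polynomial $T$ and large enough $C$, we can choose
$$1\gg\varepsilon_1\gg\dots\gg\varepsilon_{T+1}$$
as follows. For each $t\le T$, the point $z$ has $Q$ rungs $s$ with $\varepsilon_{t+1}\ll s\ll\varepsilon_t$. The point $y$ has $Q$ rungs below $\varepsilon_{T+1}$.

**Clearing the middle.** We construct even multisets $S_1\supseteq\dots\supseteq S_T$. At stage $t$, write $\varepsilon=\varepsilon_t$. Trim everything more than $\varepsilon$ outside the interval between $y$ and $z$.

Then apply Lemma A.2 as long as some pair sum is more than $2\varepsilon$ from every $y+a$ and $z+a$, where $a$ ranges over the current values. No item within $\varepsilon$ of $y$ or $z$ is removed. All moves leading to $S_t$ are $\varepsilon_t/(100m)$-valid.

View $S_t$ modulo 1, with $y$ and $z$ at 0. Every sum of two of its values is within $2\varepsilon$ of one of its values. Thus for $a\in S_t$, the multiple $ja$ is within $2j\varepsilon$ of $S_t$. Two of the multiples with $0\le j\le m$ are near the same value. Hence $a$ is within $4m\varepsilon$ of a reduced fraction with denominator $g\le m$.

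Every multiple of $1/g$ is then within $6m^2\varepsilon$ of $S_t$. So the window between $y$ and $z$ has no gap larger than $2/g$, which implies $g\le2P_0$. We conclude that $S_t$ consists of clusters of radius at most $4m\varepsilon_t$ around points of the fixed set
$$\Phi=\{y+(z-y)i/g:\ 0\le i\le g,\ 1\le g\le2P_0\}.$$
Unequal sums of two points of $\Phi$ differ by at least $(2P_0)^{-4}$, which is far larger than these radii.

**Choosing a stage.** Call $p\in\Phi\setminus\{z\}$ *active* at stage $t$ if $S_t$ has a value $p-s$ with $4m\varepsilon_{t+1}<s\le4m\varepsilon_t$. Call $p$ a *partner* at stage $t$ if $p=y$, or if $p$ is active at $2Q$ or more later stages. A partner has a ladder in $S_t$ with $Q$ rungs, all at most $4m\varepsilon_{t+1}$.

Each point is active without being a partner at no more than $2Q$ stages. Take $T>2Q|\Phi|$, and fix a stage $t$ at which every active point is a partner. Let $p$ be the partner nearest to $z$. Then no point strictly between $p$ and $z$ is active.

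Trim the clusters beyond $p$. The clusters of $p$ and $z$ are now the extreme ones. A bin with capacity near $2p$ or $2z$ must take both items from the corresponding cluster, so these two clusters can be trimmed from either end.

**The bins.** Treat each extreme cluster as follows. Trim its values above the center, and call distance below the center *size*. Divide its $Q$ rungs into $q+1$ equal groups, with largest members $\theta_1>\theta_2>\cdots$.

For some $i$, at least half of the items of size at most $\theta_i$ have size at most $\theta_{i+1}$. Call the latter *fillers*, and trim all sizes above $\theta_i$.

Take gadget sizes from the rungs strictly between $\theta_{i+1}$ and $\theta_i$. Replace each by a size in the cluster less than three times as large, so that the next larger size exceeds it by a factor of at least $1+1/m$.

Build the two-color gadget of Section A.2, with $V,A$ below $z$ and $B,C$ below $p$. Conditions 2 and 3 of Lemma A.5 hold because the sizes decrease so rapidly. Pair each other nonfiller with a filler of its own cluster, and pair the remaining fillers within their clusters. Pair each middle item with a copy of itself. Give all these pairs their sums as capacities. The slack is at most $O(q)$ times the largest gadget size, and so is below $\varepsilon_t/(100m)$.

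**Correctness.** A gadget packing extends to a full packing. Conversely, consider a full packing.

A gadget bin with capacity near $p+z$ cannot take two middle items. Their centers would have to sum to $p+z$. Inactivity would then make their sum at least $p+z-8m\varepsilon_{t+1}$, which exceeds the capacity. So every gadget bin takes its intended colors.

Fix a gadget size $s$ in one cluster. Let $\theta\ge(1+1/m)s$ be the next larger size in that cluster, and let $j$ of its gadget sizes exceed $s$. Give an item of size $x$ weight $\min(x,\theta)$.

This weight is nondecreasing and subadditive. So the bin created for a nongadget nonfiller holds at least that item's weight. The smaller gadget items and all fillers together weigh less than $s/m$. Hence the gadget bins hold weight less than
$$j\theta+s+s/m\le(j+1)\theta$$
from this cluster. They therefore contain at most $j$ of its items with size above $s$.

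In each color, the items in gadget bins thus dominate the intended ones in value. Lemma A.5 shows that the formula is satisfiable. ∎

## E Proof of Theorem 3.9

We may assume that no value has $q$ shells below it and that Theorems 3.6 and 3.7 do not apply. This has two consequences.

- **(a)** Every window with at least two values has a gap of at least $\delta$ times its diameter, where $1/\delta$ is polynomial.
- **(b)** For every polynomial $R$ there is a polynomial $N$ such that no window with $n\ge N$ values meets $n/R$ shells of one of its values.

### E.1 Finding Gadgets in Subsets

Our moves delete values, so we need gadgets in subsets of windows. The *density* of a set of values is its cardinality divided by that of the smallest window of $\alpha$ containing it. Shift so that all values are nonnegative.

**Lemma E.1.** *Let $n_0\ge2$ and $P$ be polynomial, and let $j$ be constant. There is a polynomial $N_j(P)$ with the following property. For every set $Z$ of at least $N_j(P)$ values with density at least $1/P$, there are $j$ different dyadic intervals of equal length, each containing at least $n_0$ values of $Z$.*

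*Proof.* The case $j=1$ is trivial. For $j>1$, take a shortest dyadic interval $I$ containing at least $n_0$ values of $Z$. It contains fewer than $2n_0$. The rest of $Z$ lies in the siblings of $I$ and of its ancestors. Call such a sibling *large* if it contains at least $N_{j-1}(2P)$ values of $Z$.

If the large siblings contain half of $Z$, then $Z$ has density at least $1/(2P)$ in one of them. Induction gives $j-1$ intervals inside that sibling. Add the dyadic interval of the same length that contains $I$.

Otherwise, $\Omega(|Z|/N_{j-1}(2P))$ siblings meet $Z$. On either side of a value $z\in I$, their lengths at least double going outward, and each lies within twice its length of $z$. So a shell of $z$ meets only $O(1)$ of them. This contradicts (b) when $|Z|$ is a large enough polynomial. ∎

**Lemma E.2.** *For every polynomial $P$ there is a polynomial $r=r(P)$ with the following property. Every set of $r$ values with density at least $1/P$ and diameter $D$ supports a gadget that encodes the formula. The gadget uses each value at most twice and has slack at most $D/(rP)$.*

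*Proof.* We first show that a polynomial number $r'$ of values with density at least $1/(2P)$ support a gadget whose slack is at most their diameter.

Apply Lemma E.1 with a large constant $j$, obtaining intervals of some length $\eta$. Greedily select four whose left endpoints have pair sums, repetitions allowed, that differ by at least $3\eta$. Shrink each to its most populated subinterval of length $\eta/q^2$. Bins with total slack below $\eta$ must then use their intended intervals.

Let $n'=O(q)$ bound the number of points needed per color in Section A.2. For each interval, find the largest $\rho$ such that it has $n'$ values at mutual distance at least $\rho$. Assign the interval with the largest $\rho$ to $V$. The values in each other interval are covered by $2n'$ intervals of length $\rho/2$; keep the most populated one. Repeat to assign $A$, then $B$, and finally $C$.

Only polynomial factors are lost, so a polynomial $n_0$ suffices. The gaps in each chosen set exceed the diameters of the later sets. Lemma A.5 applies, and the slack is $O(\eta/q)$.

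Now put $\gamma=D/(rP)$, and divide the given $r$ values into consecutive groups of $r'$. At least half of the groups have density at least $1/(2P)$. If one of those has diameter at most $\gamma$, we are done.

Otherwise their minima are $\gamma$-separated. They contain $\Omega(r/r')$ disjoint triples of diameter at most $\Delta=O(r'P\gamma)$. Classify the triples by their two gaps, to precision $\gamma/q^2$. The number of classes is a polynomial independent of $r$.

From the largest class, greedily choose $O(q)$ triples whose minima have pair sums differing by more than $3\Delta$. Earlier choices exclude only $O(q^3r'P)$ triples, so this is possible for large $r$. Up to errors $O(\gamma/q^2)$, the chosen triples are translates of a single pattern $\{0,g,g'\}$.

Assign one translate to each triple and each element of the 3DM instance. The translate of a 3DM triple carries one item at each offset. The translate of an element of degree $e$ carries:

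| Coordinate | One item at | $e-1$ items at |
|---|---|---|
| first | $g$ | $0$ |
| second | $g'$ | $g$ |
| third | $0$ | $g'$ |

Create one bin for every incidence. Its capacity is the sum of the two minima, plus $g$, $g+g'$, or $g'$ according to the coordinate, plus $O(\gamma/q^2)$ to cover the errors. The ideal capacities and items have equal totals, so the slack is $O(\gamma/q)$.

Each bin must therefore use its two intended translates, with the ideal offset sum. The three bins of a 3DM triple take from its translate either $(0,g,g')$ or $(g,g',0)$. Call the triple selected in the first case. The element translates can be packed exactly if each element belongs to one selected triple. ∎

### E.2 Isolating a Gadget

Let $s$ be a large polynomial, fixed at the end.

**Finding a gap.** Some window has a gap of at least $\delta$ times its diameter with at least $s$ values on each side.

Suppose not. Start with all $d$ values, and repeatedly delete a side of the largest gap that has fewer than $s$ values, until a single value $z$ remains. At current diameter $D$, this deletes a value whose distance from $z$ lies in $[\delta D,D]$. The diameter then drops to at most $(1-\delta)D$. So $z$ has $\Omega(d\delta^2/s)$ shells, contradicting (b) for large $C$.

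Trim to the $s$ values on each side of the gap, and scale the diameter to 1. Let $w$ be the number of remaining items.

**Obtaining a split.** This step uses only trimming and Lemma A.2, whose statements are symmetric under reflection. So assume that the upper side has at least $w/2$ items. Put $\varepsilon=\delta/100$. Choose a window $X$ on the lower side with diameter at most $\varepsilon$ and at least $\varepsilon s/2$ values. Trim below it and shift its minimum to 0.

While there is a value $a\in(3\varepsilon,\delta/2]$, apply Lemma A.2 to $a+b$, where $b$ is the current maximum of the lower side. The removed sums exceed $b+2\varepsilon$ and lie below the upper side. Hence neither $X$ nor the upper side is affected. Eventually $(3\varepsilon,\delta/2]$ is empty.

Let $G(\rho)=\#(\delta/2,\rho]$. For some $\rho=1.1^j\delta/2$ with $j\ge0$, and a polynomial $P_1$ depending only on $\delta$,
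$$\#(\rho,1.1\rho]\ge2G(\rho)+w/P_1 .$$
Indeed, otherwise $G(1)\le3^{O(\log(1/\delta))}w/P_1<w/2$. Trim above $1.1\rho$.

While there is a value $a\in(\delta/2,0.8\rho)$, apply Lemma A.2 to $a+b$, where $b$ is now the overall maximum. The removed sums exceed $b+3\varepsilon$ and are below $2\rho$. So each removed pair avoids $[0,3\varepsilon]$ and contains an item counted by $G(\rho)$. At least $w/P_1$ items above $\rho$ therefore survive.

The multiset is now split. Trim its lower part to $X$, and call its upper part $Z$. After enlarging $P_1$, we have the following:

- $X$ has at least $s/P_1$ values, and $Z$ has at least $w/P_1$ items.
- All moves so far are $1/(P_1s)$-valid.

**Absorbing items.** Suppose one part has been trimmed to a set supporting a gadget. Suppose also that the minimum $y$ of the other part is its only value, or is followed by a gap larger than that set's diameter.

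Pairing $y$ with an unwanted item $x$ is then a valid move: the bin must take $y$ and an item no larger than $x$. So it remains to find enough such copies of $y$. We use them in even numbers and trim any surplus.

**Case 1: $Z$ has few values.** Let $r_1=r(8P_1^2)$ and $P_2=6P_1^2r_1$, and suppose $Z$ has fewer than $s/P_2$ values. By averaging, some $r_1$ consecutive values of $X$ have diameter at most $6P_1r_1/s$ and carry at most $6P_1r_1w/s$ items.

Lemma E.2 gives a gadget on them with slack at most $1/(P_1s)$. Some value of $Z$ has multiplicity at least $wP_2/(P_1s)=6P_1r_1w/s$. It absorbs all unwanted items.

**Case 2: both parts have at least $s/P_2$ values.** Let $r=r(16P_1P_2)$. In each part take $N=\lfloor s/(P_2r)\rfloor$ disjoint groups of $r$ consecutive remaining values. At least half have diameter at most $4/N$ and span at most $8s/N$ values of $\alpha$. By Lemma E.2, each of these supports a gadget with slack at most $1/(P_1s)$.

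In each part, keep $\Omega(N/q)$ such groups whose item counts agree within a factor 2. If a kept group has at least $r$ times as many items as a kept group in the other part, one of its values absorbs that group's unwanted items.

Otherwise, put the gadget in the kept group of smallest diameter. Take this diameter as the unit of length, and let the group have $\mu$ items. Every kept group in the other part has diameter at least 1 and meets a unit cell with at least $\mu/r^2$ items.

Use Lemma A.4 with $P=\lceil8/\delta\rceil$. A uniform interval would contradict (a). We can select $T=\Omega(N/(q\Lambda))$ of these cells so that their ranges of $\Lambda$ cells are disjoint. At least half of the ranges contain at most $4s/T=O(q\Lambda P_2r)$ values.

Process those ranges from below. In each, Lemma A.3 detaches a cluster with at least $\mu/(2r^2)$ items, followed by a gap longer than 1. This is valid because the slack is at most one unit. Trim the cluster to its most frequent value and use that value to absorb unwanted items.

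Each such value has multiplicity $\Omega(\mu/(q\Lambda P_2r^3))$. The denominator is independent of $s$, whereas $T$ grows linearly with $s$. For a sufficiently large polynomial $s$, all unwanted items are absorbed. ∎

## F Proof of Theorem 3.4

After $p$ is ranked first, there are $k$ items of each *size* $2^{i^2}$, $2\le i\le m$. Each rival must receive at most $k$ items whose sizes meet a given demand. Unused items then fill the remaining slots. Round each demand up to a sum of at most $k$ sizes, and reject if this is impossible.

Call a size *big* if it exceeds $2k$ times the previous size. A big item outweighs all smaller items together, and only $O(\log(2k))$ sizes are not big. Write each demand as a nonincreasing list of big sizes plus a remainder made of small sizes.

Hand out the big items in decreasing order. Give each to a rival still in play whose outstanding list is lexicographically largest.

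- If the head of that list is larger than the item, reject.
- If they are equal, delete the head. This assignment is necessary.
- Otherwise, including when the list is empty, the rival's whole demand is met and it leaves play.

Some way of breaking ties is optimal. To see this, suppose a solution gives the current item to a rival $c'$ with a smaller list, and satisfies a rival $c$ with the largest list using only smaller items. Give the current item to $c$ instead. Give $c'$ the shortest sufficient prefix of the big items that $c$ held. This prefix is at most one item longer than the list of $c'$, and it is no longer if $c'$ has no remainder. So $c'$ has enough slots.

The multiset of outstanding lists does not depend on tie-breaking. When an item of size $s$ takes a rival out of play, the eligible rivals are those whose original lists have one particular part below $s$. These classes form a laminar family. A set of rivals can be the set leaving play exactly if it has the right cardinality and, in each class, at least as many members as there are departures from that class and its subclasses.

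Finally, run a dynamic program over the laminar family. Record the number of departing rivals and the numbers of small items used to meet the remainders of the others, within their remaining slots. There are $N^{O(\log N)}$ states and transitions. ∎
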